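\documentclass[12pt,a4paper,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\let\epsilon=\varepsilon
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}[prop]{Lemma}
\numberwithin{equation}{section}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\W}{\mathcal W}
\newcommand{\htop}{h^u_{\mathrm{top}}}

\title[A counting proof of the unstable entropy formula]{A counting proof of the unstable entropy formula on the $3$-torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider an Anosov diffeomorphism of $\T^3$ which is partially hyperbolic with expanding center. Humbert proved that its unstable topological entropy and the pressure of its center Jacobian both equal the logarithm of the spectral radius of its linear part, and that the corresponding equilibrium state has maximal unstable entropy. We give a short proof which uses neither Pollicott--Ruelle resonances nor Ledrappier--Young theory. The pressure is computed by cutting a box into rows. The same estimate shows that the equilibrium state is preserved by a flow along the strong unstable leaves, and this also yields the holonomy-invariant Margulis systems.
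\end{abstract}

\maketitle

\section{Introduction}

\subsection{Anosov diffeomorphisms with expanding center}
Let $\mathcal A(\T^3)$ be the set of $C^{1+\alpha}$ diffeomorphisms $f$ of $\T^3$, $\alpha>0$, which preserve a continuous splitting $E_s\oplus E_c\oplus E_u$ into line bundles such that, for some Riemannian metric,
\[
\forall x\in\T^3,\quad \|df_x|_{E_s}\|<1<\|df_x|_{E_c}\|<\|df_x|_{E_u}\|.
\]
Such a map is Anosov, with unstable bundle $E_{cu}=E_c\oplus E_u$. We also set $E_{cs}=E_c\oplus E_s$. The class $\mathcal A^\infty_+(\T^3)$ of \cite{Hum25} consists of the smooth, orientation preserving elements of $\mathcal A(\T^3)$. The action $A\in\mathrm{GL}_3(\Z)$ of $f$ on homology has three real eigenvalues, whose moduli we denote by $\lambda_s<1<\lambda_c<\lambda_u$.

\subsection{Unstable entropy}
The unstable topological entropy $\htop(f)$ is the growth rate of the length of arcs tangent to $E_u$ \cite{SX}. Hu, Hua and Wu \cite{HHW} attached to each invariant probability measure $\nu$ an unstable metric entropy $h^u_\nu(f)$ and proved that
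\begin{equation}\label{eq:var}
\htop(f)=\sup_\nu h^u_\nu(f).
\end{equation}
We write $\mathcal M^u(f)$ for the set of measures which achieve this supremum. The \emph{center Jacobian} $J^c_f(x)=-\ln\|df_x|_{E_c}\|$ is H\"older continuous, so it has a unique equilibrium state $\mu_{J^c_f}$. Its pressure is denoted by $P(J^c_f)$. Our purpose is to give an elementary proof of the following theorem, established for $f\in\mathcal A_+^\infty(\T^3)$ in \cite[Theorem 1]{Hum25}.

\begin{theo}[Unstable entropy]\label{theo1}
Every $f\in\mathcal A(\T^3)$ satisfies
\[
e^{\htop(f)}=\lambda_u=e^{P(J^c_f)},\qquad \mu_{J^c_f}\in\mathcal M^u(f).
\]
In particular, $\htop$ is a locally constant function on $\mathcal A(\T^3)$ and takes the same value on topologically conjugate maps.
\end{theo}

\subsection{Margulis systems}
The proof also gives \cite[Theorem 2]{Hum25}. Let $\W^u$ and $\W^{cs}$ be the invariant foliations tangent to $E_u$ and $E_{cs}$. For $\bullet=u,cs$, a \emph{$\bullet$-system} assigns to each leaf $\W^\bullet(x)$ a Borel measure $\mu^\bullet_x$, finite on compact subsets of the leaf. A \emph{rectangle} is a small closed set $R$ which contains the point $\W^{cs}_{\mathrm{loc}}(x)\cap\W^u_{\mathrm{loc}}(y)$ whenever it contains $x$ and $y$. We put $\W^\bullet_R(x)=R\cap\W^\bullet_{\mathrm{loc}}(x)$.

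\begin{theo}[Margulis systems]\label{theo2}
Every $f\in\mathcal A(\T^3)$ admits a $u$-system $(\mu^u_x)$ and a $cs$-system $(\mu^{cs}_x)$, fully supported on each leaf, with the following properties.
\begin{enumerate}
\item For all $x$, one has $f^*\mu^u_x=\lambda_u\,\mu^u_{f^{-1}(x)}$ and $f_*\mu^{cs}_x=\lambda_u\,\mu^{cs}_{f(x)}$.
\item The holonomies of $\W^{cs}$ preserve $(\mu^u_x)$, and those of $\W^u$ preserve $(\mu^{cs}_x)$.
\item On each rectangle $R$, the measure $\mu_{J^c_f}$ is the product of the two systems: for $q\in R$ and $g\in L^1(R,\mu_{J^c_f})$,
\[
\int_R g\,d\mu_{J^c_f}=\int_{\W^u_R(q)}\int_{\W^{cs}_R(y)}g(z)\,d\mu^{cs}_y(z)\,d\mu^u_q(y).
\]
Its conditional measures along $\W^u$ and $\W^{cs}$ are thus the normalized restrictions of $\mu^u_x$ and $\mu^{cs}_x$.
\end{enumerate}
\end{theo}

\subsection{Comparison with earlier work}
\subsubsection{Unstable entropy}
In \cite{Hum25}, the value of $\htop(f)$ comes from the quasi-isometry of $\W^u$. The bound $P(J^c_f)\le\ln\lambda_u$ comes from the Ledrappier--Young inequality \cite{LY}, and the opposite bound from dynamical determinants and the resonances of $f$ on $2$-forms. The simplest earlier proof that we know is in Humbert's sequel \cite{Hum26}, which also treats tori of higher dimension. There the $u$-system is obtained directly from the conjugacy with $A$. It is then shown to be a co-resonant state by a wavefront set estimate, and the first resonance is located by a trace formula. The Ledrappier--Young inequality is still needed.

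Here both bounds on the pressure come from one count, in \S\ref{sec4}, modeled on the classical volume argument for the pressure of the unstable Jacobian \cite[Chapter 4]{Bo75}. A reader willing to use \cite{LY} as in \cite{Hum25} has all of Theorem~\ref{theo1} at that point. We prove instead, in \S\ref{sec5}, that $\mu_{J^c_f}$ is invariant under a flow, which gives its maximality and Theorem~\ref{theo2} together. Besides \eqref{eq:var}, we rely on two results, both stated in \S\ref{sec2} and both already underlying the earlier proofs: the topological description of the center foliations, and Bowen's theory of equilibrium states. We do not reprove the statements of \cite{Hum25,Hum26} about resonances or higher dimensions.

\subsubsection{Margulis systems}
The idea of reading the $u$-system from the conjugacy is due to Humbert \cite{Hum26}, who also derives the $cs$-system from the $u$-system and $\mu_{J^c_f}$. For maps that factor over Anosov, a pull-back construction appears earlier in \cite{UVYY}. See \cite{BFT,BSYY} for other constructions. Using a Margulis measure as the time of a flow goes back to Marcus \cite{Mar}. Averaging the iterates of a leaf measure is the method of Pesin and Sinai \cite{PS}. It was applied to the center foliation on $\T^3$ in \cite{GG} and to general equilibrium states in \cite{CPZ}. Finally, a product of center length with the $u$-system, similar to our measure $m$ in \S\ref{sec5}, is related to $\mu_{J^c_f}$ at the end of \cite{Hum25} as a consequence of Theorem~\ref{theo1}. We go in the opposite direction.

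\subsection{Plan of the paper}
Section \ref{sec2} states the results we quote. In \S\ref{sec3} we define the flow and compute $\htop(f)$, and in \S\ref{sec4} we compute the pressure. In \S\ref{sec5} we prove that the flow preserves the equilibrium state and deduce both theorems.

\section{Preliminaries}\label{sec2}
Fix $f\in\mathcal A(\T^3)$ and a lift $F$ of $f$ to $\R^3$, and abbreviate
\[
J=J^c_f,\qquad P=P(J^c_f),\qquad \mu=\mu_{J^c_f}.
\]
We mostly work in $\R^3$, and use the same letter for a foliation, function or measure on $\T^3$ and for its periodic lift. The length of an arc $\gamma$ is $|\gamma|$. We write $a\asymp b$ if $a/b$ lies between two positive constants. Constants never depend on the time $n$ or on the points, arcs and cells under consideration.

\subsection{The linear model}
We use the Franks--Manning conjugacy \cite{Man} together with Potrie's description of the foliations \cite{Po}; see also \cite{RGZ}.

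\begin{prop}[Franks, Manning, Potrie]\label{prop:model}
The eigenvalues of $A$ are real, with moduli $\lambda_s<1<\lambda_c<\lambda_u$. The bundles $E_c,E_{cs},E_{cu}$ are tangent to invariant foliations $\W^c,\W^{cs},\W^{cu}$. There is a homeomorphism $H$ of $\R^3$, commuting with integer translations, such that $H\circ F=A\circ H$. For $\bullet=c,cs,cu$, it maps the leaves of $\W^\bullet$ onto the affine subspaces parallel to the corresponding sum of eigenlines of $A$.
\end{prop}

The strong unstable foliation $\W^u$ subfoliates $\W^{cu}$, but in general $H$ does not map its leaves to straight lines \cite{RGZ}. Note that $H$ and $H^{-1}$ are uniformly continuous.

\subsection{The equilibrium state}
Let $S_ng=\sum_{k=0}^{n-1}g\circ F^k$ and
\[
B_n(x,\epsilon)=\{y\in\R^3\mid d(F^kx,F^ky)\le\epsilon\text{ for }0\le k\le n\}.
\]
Fix $\epsilon_0>0$ small. For $\epsilon\le\epsilon_0$ these sets project bijectively onto the Bowen balls of $f$. Since $f$ is a mixing Anosov diffeomorphism, the following holds, see \cite{Bo74} or \cite[\S20.3]{KH}.

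\begin{prop}[Bowen]
For each H\"older function $g$ on $\T^3$ there is $C_g>0$ such that
\begin{equation}\label{eq:dist}
y\in B_n(x,\epsilon_0)\ \Longrightarrow\ |S_ng(x)-S_ng(y)|\le C_g.
\end{equation}
The measure $\mu$ is ergodic, and for each fixed $0<\epsilon\le\epsilon_0$,
\begin{equation}\label{eq:gibbs}
\mu(B_n(x,\epsilon))\asymp e^{S_nJ(x)-nP}.
\end{equation}
\end{prop}
In particular $\mu$ has full support.

\subsection{Coordinates}\label{sec:coord}
Write $H=(\ell_s,\ell_c,\ell_u)$ in a basis of eigenvectors of $A$. We take these vectors so short that \emph{the preimage under $H$ of any translate of the unit cube has diameter at most $\epsilon_0$}. The increments $\ell_\bullet(y)-\ell_\bullet(x)$ are unchanged when $x$ and $y$ are translated by the same integer vector, and
\begin{equation}\label{eq:scale}
\ell_\bullet\circ F=\pm\lambda_\bullet\,\ell_\bullet,\qquad\bullet=s,c,u.
\end{equation}
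The leaves of $\W^{cs}$, $\W^{cu}$ and $\W^c$ are the level sets of $\ell_u$, $\ell_s$ and $(\ell_s,\ell_u)$ respectively.

\subsection{Unstable entropy}
We follow \cite{HHW}. If $\W^u(x,\delta)$ is the arc of radius $\delta>0$ around $x$ in its leaf, then
\[
\htop(f)=\sup_x\limsup_{n\to\infty}\frac1n\ln|F^n\W^u(x,\delta)|.
\]
Let $\xi$ be a finite Borel partition of $\T^3$ of sufficiently small diameter, $\xi_0^n=\bigvee_{k=0}^nf^{-k}\xi$, and $\eta(x)=\xi(x)\cap\W^u_{\mathrm{loc}}(x)$. Denote by $\mu^\eta_x$ the conditional measures of $\mu$ on the atoms of $\eta$. Then, independently of $\xi$,
\begin{equation}\label{eq:hu}
h^u_\mu(f)=\limsup_{n\to\infty}\frac1n\int_{\T^3}-\ln\mu^\eta_x\big(\xi_0^n(x)\big)\,d\mu(x).
\end{equation}

\section{A flow along the strong unstable leaves}\label{sec3}
For $\bullet=c,u$ and an arc $\gamma$ in a leaf of $\W^\bullet$, let $\Delta(\gamma)$ be the length of the interval $\ell_\bullet(\gamma)$.

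\begin{lemm}\label{lem:length}
Let $\bullet=c,u$. Then $\ell_\bullet$ maps each leaf of $\W^\bullet$ homeomorphically onto $\R$. For fixed $\delta>0$, one has $|\gamma|\asymp\Delta(\gamma)$ for all arcs such that $|\gamma|\ge\delta$ or $\Delta(\gamma)\ge\delta$.
\end{lemm}

\begin{proof}
The function $\ell_c$ is strictly monotone on center leaves by Proposition~\ref{prop:model}. Suppose that the endpoints $x,y$ of a very short strong unstable arc satisfy $\ell_u(x)=\ell_u(y)$. The preimage under $H$ of the segment $[Hx,Hy]$ is a path of small diameter inside one leaf of $\W^{cs}$, hence inside one plaque. By transversality, $x=y$. So $\ell_u$ is locally injective, and therefore strictly monotone, on each strong unstable leaf.

In both cases it follows that $\Delta$ is positive and is additive under subdivision. By uniform continuity of $H$, the arcs in the statement have length at least some $r>0$. Cut them into pieces with lengths in $[r,2r]$. Modulo $\Z^3$, all arcs with such lengths form a compact family on which $\Delta$ is continuous, so $\Delta\asymp1$ on this family. Summing over the pieces gives $|\gamma|\asymp\Delta(\gamma)$. As each half-leaf has infinite length, $\ell_\bullet$ is onto.
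\end{proof}

For a strong unstable arc $\gamma$, the lemma and \eqref{eq:scale} give $|F^n\gamma|\asymp\lambda_u^n|\gamma|$ as soon as $|\gamma|\ge\delta$. Hence
\begin{equation}\label{eq:htop}
\htop(f)=\ln\lambda_u.
\end{equation}

Let $\phi_t(x)$ be the point of $\W^u(x)$ at which $\ell_u$ equals $\ell_u(x)+t$. This defines a flow on $\R^3$. It is continuous, because it is obtained from the unit speed flow along $\W^u$ by inverting a continuous family of homeomorphisms of $\R$. It commutes with integer translations, so it descends to $\T^3$. By \eqref{eq:scale},
\begin{equation}\label{eq:renorm}
F\circ\phi_t=\phi_{\pm\lambda_ut}\circ F.
\end{equation}
Since $\phi_t$ preserves $\ell_s$ and adds $t$ to $\ell_u$, it permutes the leaves of $\W^{cs}$ and those of $\W^c$. For $T\subset\R$ and $E\subset\R^3$ we write $\phi_TE=\bigcup_{t\in T}\phi_tE$.

\section{The pressure of the center Jacobian}\label{sec4}

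\begin{prop}\label{prop:pressure}
One has $P=\ln\lambda_u$.
\end{prop}

Let $Q=H^{-1}([0,1)^3)$ and, for $n\ge1$, let $N_c=\lceil\lambda_c^n\rceil$ and $N_u=\lceil\lambda_u^n\rceil$. We partition $Q$ into the \emph{$n$-cells}
\[
R_{ij}=H^{-1}\Big([0,1)\times\big[\tfrac i{N_c},\tfrac{i+1}{N_c}\big)\times\big[\tfrac j{N_u},\tfrac{j+1}{N_u}\big)\Big),\quad 0\le i<N_c,\quad 0\le j<N_u.
\]
The cells with a given index $j$ form a \emph{row}. A \emph{crossing} of a cell is a non-empty intersection of that cell with a center leaf. It is an arc.

\begin{lemm}\label{lem:cell}
Let $R$ be an $n$-cell. Then $R\subset B_n(x,\epsilon_0)$ for all $x\in R$, and every crossing $I$ of $R$ satisfies
\begin{equation}\label{eq:cell}
\mu(R)\asymp e^{-nP}|I|.
\end{equation}
\end{lemm}

\begin{proof}
For $0\le k\le n$, the box $HF^kR$ has sides $\lambda_s^k$, $\lambda_c^k/N_c$ and $\lambda_u^k/N_u$, all at most $1$. By \S\ref{sec:coord}, this proves the inclusion.

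Fix $\epsilon\le\epsilon_0$ such that each $\ell_\bullet$ differs by less than $1/4$ at points at distance at most $\epsilon$. Let $Hz$ be the center of the box $HR$ and let $y\in B_n(z,\epsilon)$. Looking at times $0$ and $n$, we find
\[
|\ell_s(y)-\ell_s(z)|<\tfrac14,\qquad|\ell_\bullet(y)-\ell_\bullet(z)|<\tfrac14\lambda_\bullet^{-n}\le\tfrac1{2N_\bullet}\quad(\bullet=c,u).
\]
Thus $B_n(z,\epsilon)\subset R\subset B_n(z,\epsilon_0)$, and \eqref{eq:gibbs} gives $\mu(R)\asymp e^{S_nJ(z)-nP}$. On the other hand, $\Delta(F^nI)=\lambda_c^n/N_c\in[\frac12,1]$. By Lemma~\ref{lem:length} and \eqref{eq:dist},
\[
1\asymp|F^nI|=\int_Ie^{-S_nJ(y)}\,dy\asymp e^{-S_nJ(z)}|I|,
\]
where $dy$ is arc length. The two estimates give \eqref{eq:cell}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:pressure}]
Take a center leaf which meets a given row. Its crossings of the cells of that row partition an arc with $\Delta=1$, so their lengths add up to a number $\asymp1$. By \eqref{eq:cell}, the row has measure $\asymp e^{-nP}$. There are $N_u\asymp\lambda_u^n$ rows, whence
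\[
\mu(Q)\asymp\lambda_u^ne^{-nP}.
\]
The left side is positive and does not depend on $n$. Therefore $e^P=\lambda_u$.
\end{proof}

\section{The equilibrium state as an invariant measure of the flow}\label{sec5}

\begin{prop}\label{prop:inv}
The measure $\mu$ is invariant under $(\phi_t)_{t\in\R}$.
\end{prop}

\subsection{Invariance}
We need the classical fact that strong unstable holonomies are Lipschitz inside an unstable leaf (compare \cite{LY}). In our setting the proof takes a few lines.

\begin{lemm}\label{lem:lip}
There is $C>0$ such that $|\phi_tI|\le C|I|$ for every center arc $I$ and every $t\in\R$ for which the region $D$ swept out by $I$ between times $0$ and $t$ lies in $Q$.
\end{lemm}

\begin{proof}
We may assume that $I$ is compact. As $\ell_s$ is constant on $D$, each set $HF^{-k}D$, $k\ge0$, fits in a unit cube, so $F^{-k}D$ has diameter at most $\epsilon_0$. Fix $x\in D$. Applying \eqref{eq:dist} to the H\"older functions $\ln\|df|_{E_\bullet}\|$, we get
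\[
\forall y\in D,\quad\|dF^{-n}_y|_{E_\bullet}\|\asymp a^\bullet_n:=\|dF^{-n}_x|_{E_\bullet}\|,\qquad\bullet=c,u.
\]
Let $\gamma_1,\gamma_2$ be the two flow segments joining the endpoints of $I$ to those of $\phi_tI$. For large $n$ the arc $F^{-n}\phi_tI$ is so short that, by uniform continuity of $E_c$, its length is at most twice the distance between its endpoints. The triangle inequality gives
\[
|F^{-n}\phi_tI|\le2\big(|F^{-n}I|+|F^{-n}\gamma_1|+|F^{-n}\gamma_2|\big).
\]
Dividing by $a_n^c$, we obtain $|\phi_tI|\le C|I|+C(|\gamma_1|+|\gamma_2|)\,a^u_n/a^c_n$ with $C$ uniform. By domination, $a^u_n/a^c_n\to0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:inv}]
Choose a compact center arc $I_0$ and $\tau>0$ with $\phi_{[0,\tau]}I_0\subset Q$. Define a probability measure $m$ on $Q$ by
\[
\int g\,dm=\frac1{\tau|I_0|}\int_{I_0}\int_0^\tau g(\phi_ty)\,dt\,dy.
\]
Since $Q$ projects injectively, we also regard $m$ as a measure on $\T^3$. Let $\nu$ be a weak limit point of $\frac1n\sum_{k=0}^{n-1}f^k_*m$. It is an $f$-invariant probability measure.

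\smallskip
\noindent\textbf{The flow preserves $\nu$.}
By \eqref{eq:renorm}, $f^k_*m$ is an average of uniform measures on flow segments of duration $\tau\lambda_u^k$. So for continuous $g$,
\[
\Big|\int(g\circ\phi_t-g)\,d(f^k_*m)\Big|\le\frac{2|t|\,\|g\|_\infty}{\tau\lambda_u^k}.
\]
Averaging over $k$ and passing to the limit gives $(\phi_t)_*\nu=\nu$.

\smallskip
\noindent\textbf{The measure $\nu$ is equal to $\mu$.}
Let $R$ be an $n$-cell. As $\ell_u$ is constant on $I_0$, the times $t\in[0,\tau]$ at which $\phi_tI_0$ meets $R$ lie in an interval of length $1/N_u\le\lambda_u^{-n}$. At such a time, $\phi_tI_0\cap R$ is a subarc of a crossing, and crossings have length $\asymp\lambda_u^n\mu(R)$ by \eqref{eq:cell} and Proposition~\ref{prop:pressure}. By Lemma~\ref{lem:lip}, applied to this subarc and the time $-t$, the arc $\{y\in I_0\mid\phi_ty\in R\}$ has length at most a constant times $\lambda_u^n\mu(R)$. Integrating in $t$, we find $K$, independent of $n$ and $R$, such that
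\[
m(R)\le K\mu(R).
\]
Now let $g\ge0$ be a Lipschitz function on $\T^3$. By \eqref{eq:dist} and Lemma~\ref{lem:cell}, $S_ng$ oscillates by at most $C_g$ on each $n$-cell. Hence
\begin{align*}
\int S_ng\,dm&\le C_g+\sum_Rm(R)\inf_RS_ng\\
&\le C_g+K\int_QS_ng\,d\mu\le C_g+Kn\int_{\T^3}g\,d\mu.
\end{align*}
Dividing by $n$ shows that $\nu\le K\mu$. Since $\nu$ is invariant and $\mu$ is ergodic, $\nu=\mu$.
\end{proof}

\subsection{Product structure}
For a Borel subset $E$ of a leaf of $\W^u$, respectively of $\W^{cs}$, in $\R^3$, set
\begin{equation}\label{eq:systems}
\mu^u(E)=\mathrm{Leb}(\ell_u(E)),\qquad\text{respectively}\qquad\mu^{cs}(E)=\mu(\phi_{[0,1]}E).
\end{equation}
Thus $\mu^u$ measures flow time. Let $W$ be a leaf of $\W^{cs}$. The map $(w,t)\mapsto\phi_tw$ is a homeomorphism $W\times\R\to\R^3$, because $t=\ell_u(\phi_tw)-\ell_u(W)$. For bounded Borel $E\subset W$, the measure $T\mapsto\mu(\phi_TE)$ on $\R$ is locally finite, and it is translation invariant by Proposition~\ref{prop:inv}. It is therefore $\mu^{cs}(E)$ times Lebesgue measure. In other words,
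\begin{equation}\label{eq:product}
\mu=\mu^{cs}\otimes dt\quad\text{on }\R^3\simeq W\times\R.
\end{equation}

\begin{proof}[Proof of Theorem \ref{theo1}]
The two equalities are \eqref{eq:htop} and Proposition~\ref{prop:pressure}. The last assertion follows, since nearby maps have the same action on homology and conjugate maps have conjugate actions. By \eqref{eq:var}, it remains to show that $h^u_\mu(f)\ge\ln\lambda_u$.

Take $\xi$ of very small diameter in \eqref{eq:hu}, and lift each of its atoms to a small subset of $\R^3$. Points of a flow line which are close in $\R^3$ are close in flow time, so the atoms of $\eta$ are the intersections of these subsets with the flow lines. By \eqref{eq:product} and Fubini's theorem, for almost every $x$ we have $\mu^u(\eta(x))>0$, and $\mu^\eta_x$ is the normalized restriction of $\mu^u$ to $\eta(x)$. A point $y\in\eta(x)\cap\xi_0^n(x)$ lies in $B_n(x,\epsilon_0)$, so \eqref{eq:scale} gives $|\ell_u(y)-\ell_u(x)|\le C\lambda_u^{-n}$ with $C$ uniform. Consequently
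\[
\mu^\eta_x\big(\xi_0^n(x)\big)\le\frac{2C\lambda_u^{-n}}{\mu^u(\eta(x))},\qquad\text{so}\qquad\liminf_{n\to\infty}-\frac1n\ln\mu^\eta_x\big(\xi_0^n(x)\big)\ge\ln\lambda_u.
\]
The integrands in \eqref{eq:hu} are non-negative, and Fatou's lemma concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo2}]
The measures \eqref{eq:systems} are finite on compact sets and positive on non-empty open subsets of the leaves. Both families are invariant under integer translations, so they define systems $(\mu^u_x)$ and $(\mu^{cs}_x)$ on $\T^3$. We check the three properties in $\R^3$.

(1) By \eqref{eq:scale}, $\mu^u(FE)=\lambda_u\mu^u(E)$. By the $F$-invariance of $\mu$, \eqref{eq:renorm} and \eqref{eq:product},
\[
\mu^{cs}(E)=\mu(F\phi_{[0,1]}E)=\mu(\phi_{\pm[0,\lambda_u]}FE)=\lambda_u\,\mu^{cs}(FE).
\]

(2) A holonomy of $\W^{cs}$ preserves $\ell_u$, hence $\mu^u$. The holonomy of $\W^u$ between two center stable leaves $W$ and $W'$ is the map $\phi_t$ with $t=\ell_u(W')-\ell_u(W)$. It preserves $\mu^{cs}$ by \eqref{eq:systems} and Proposition~\ref{prop:inv}.

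(3) Take $W=\W^{cs}(q)$. A lifted rectangle which contains $(w,t)$ and $(w',t')$ also contains $(w',t)$, so it is a product subset of $W\times\R$. The claim follows from \eqref{eq:product}, property (2) and Fubini's theorem.
\end{proof}

\end{document}
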